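\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{Q.E.D.}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\rH}{\mathrm H}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
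\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Integral realizations of Picard $1$-motives]{Integral realizations of Picard $1$-motives and Tate's canonical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Galois module structure; Tate sequences; $1$-motives; root numbers.}
\subjclass[2020]{11R58, 11R33, 11R34, 14G10, 19B28}

\begin{abstract}
Let $K/k$ be a Galois extension of global fields of characteristic $p$, with group $G$. Greither and Popescu realized the $\ell$-part of Tate's canonical class, for each $\ell\ne p$, by the action of Frobenius on the $\ell$-adic Tate module of a Picard $1$-motive. We determine when all these realizations come from one matrix $A$ over $\Z[G]$. We require that $\det(1-tA)$ be the equivariant $L$-function, that the unit root part of $A$ be the Tate module at every prime including $p$, and that $1-A$ give a Tate sequence over $\Z$. Such a matrix exists if and only if the symplectic root numbers of $K\F_{p^2}/k$ all equal $1$. The ramification is arbitrary. We also obtain a Tate sequence at $p$ with no hypothesis on root numbers, and a version over $\Z[G]$ of the rationality of zeta functions in any dimension.
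\end{abstract}

\maketitle

\section{Setup and preparation}\label{setup}

Let $K/k$ be a finite Galois extension of global fields of characteristic $p$, and put $G=\Gal(K/k)$. Let $S$ and $T$ be disjoint, nonempty, finite, $G$-stable sets of primes of $K$, with all ramified primes in $S$. Write $U_S$ for the $S$-units of $K$ and $U_{S,T}$ for the kernel of
\[ U_S\to\kappa(T):=\textstyle\bigoplus_{w\in T}\kappa(w)^\times. \]
Write $X_S$ for the kernel of the augmentation $\Z[S]\to\Z$. We call $S$ \emph{large} if the $S$-class group of $K$ is trivial and $U_S\to\kappa(T)$ is onto. For large $S$, Tate \cite{Ta1,Ta2} defined a canonical class $\tau\in\Ext^2_{\Z[G]}(X_S,U_S)$. By a \emph{Tate sequence} we mean a $2$-extension of $X_S$ by $U_{S,T}$, with finitely generated projective middle terms, whose pushout to $U_S$ represents $\tau$.

Attached to these data is Deligne's Picard $1$-motive $\cM$. We regard it as defined over the prime field and write $\varphi$ for its $p$-power Frobenius. Greither and Popescu proved in \cite{GP1} that the Tate modules $T_\ell(\cM)$ are projective over $\Z_\ell[G]$. In \cite{GPff} they proved that, for large $S$ and $\ell\neq p$, there is an exact sequence
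\begin{equation}\label{elladic}
0\to U_{S,T}\otimes\Z_\ell\to T_\ell(\cM)\xrightarrow{1-\varphi}T_\ell(\cM)\to X_S\otimes\Z_\ell\to0
\end{equation}
which represents the $\ell$-part of $\tau$. (They work over a general finite base field.) In \cite{GP3} they carried this over to minus parts of CM extensions of number fields, assuming that Iwasawa's $\mu$-invariant vanishes. The case $\ell=p$ of \eqref{elladic} is left open in \cite[Remark 1.2]{GP3}.

Tate's class and the $L$-functions do not depend on $\ell$, whereas \eqref{elladic} is built one prime at a time. Our aim is to decide whether these sequences are all obtained from a single endomorphism of a free $\Z[G]$-module. This cannot always be so, because of Serre's observation that the first cohomology of a supersingular elliptic curve has no rational structure respected by its endomorphisms. We show that the only obstruction is given by root numbers.

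For a character $\chi$ of $G$, afforded by $V_\chi$, put
\[
L_{S,T}(t,\chi)=\prod_{v\notin S}\det(1-\sigma_vt^{d_v}\mid V_\chi)^{-1}\prod_{v\in T}\det(1-\sigma_v(pt)^{d_v}\mid V_\chi).
\]
Here $v$ runs over primes of $k$, $d_v$ is the degree of $v$ over $\F_p$, $\sigma_v$ is an arithmetic Frobenius element, and $t=p^{-s}$. The complete Artin $L$-function is denoted by $L(t,\chi)$. If $\chi$ is real-valued, its root number $W(\chi)$ is $(-1)^r$, where $r$ is the order of $L(t,\chi)$ at $t=p^{-1/2}$. For a square matrix $B$ over a group ring of $G$, let $\Det_\chi B$ be the determinant of its image under the representation dual to $V_\chi$. Matrices act on row vectors from the right.

In Section \ref{link} we define a complex $C_{S,T}^\bullet$ of $\Z[G]$-modules, which represents Tate's class when $S$ is large. The main result is the following.

\begin{theorem}\label{main}
Let $e\ge1$ be an integer. The following are equivalent.
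\begin{enumerate}
\item[(a)] $W(\chi)^e=1$ for every irreducible symplectic character $\chi$ of $\Gal(K\F_{p^2}/k)$.
\item[(b)] There is a matrix $A\in M_m(\Z[G])$, for some $m$, such that
\[ \Det_\chi(1-tA)=L_{S,T}(t,\chi)^e\quad\text{for all characters $\chi$ of $G$.} \]
\item[(c)] There is a matrix $A$ as in {\rm (b)} with two further properties.
\begin{enumerate}
\item[(1)] For every prime $\ell$, including $p$, the largest direct summand of $\Z_\ell[G]^m$ on which $A$ is invertible is $\Z_\ell[G]$-isomorphic to $T_\ell(\cM)^e$, with $A$ corresponding to $\varphi$.
\item[(2)] The complex $[\Z[G]^m\xrightarrow{1-A}\Z[G]^m]$, placed in degrees $0$ and $1$, is isomorphic to $(C^\bullet_{S,T})^e$ in the derived category of $\Z[G]$-modules.
\end{enumerate}
\end{enumerate}
In particular, if {\rm (a)} holds with $e=1$ and $S$ is large, then there is a Tate sequence
\[ 0\to U_{S,T}\to\Z[G]^m\xrightarrow{1-A}\Z[G]^m\to X_S\to0. \]
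\end{theorem}

Condition (a) always holds for $e=2$. It holds for $e=1$ if $G$ has no irreducible symplectic character, for instance if $G$ is abelian, dihedral, symmetric or of odd order. The easier half of the proof also settles the case left open in \cite{GP3}.

\begin{theorem}\label{atp}
If $S$ is large, then for every prime $\ell$, including $p$, there is an exact sequence \eqref{elladic} with projective middle terms which represents the $\ell$-part of $\tau$.
\end{theorem}

Here $T_p(\cM)$ is the \'etale Tate module. The crystalline realization cannot take its place when there is wild ramification; see Section \ref{examples}. Finally, the equivalence of (a) and (b) has a counterpart in all dimensions.

\begin{theorem}\label{varieties}
Let $Y$ be a separated scheme of finite type over $\F_p$, let $G$ be a finite group, and let $Y'\to Y$ be a $G$-torsor with Artin $L$-functions $L_Y(t,\chi)$. The following are equivalent.
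\begin{enumerate}
\item[(a)] For every irreducible symplectic $\chi$, the rational function $L_Y(t,\chi)$ has even order at every real point.
\item[(b)] There are a square matrix $A$ over $\Z[G]$ and a polynomial $f\in1+t\Z[t]$ such that $L_Y(t,\chi)=\Det_\chi(1-tA)/f(t)^{\chi(1)}$ for all $\chi$.
\end{enumerate}
\end{theorem}

\begin{remark}
Lattices with Frobenius which realize all the Tate modules of an abelian variety were constructed by Deligne \cite{De} in the ordinary case, and by Centeleghe and Stix \cite{CS} over $\F_p$ in the absence of real Weil numbers. Those constructions do not give projective $\Z[G]$-modules. In fact, under wild ramification no projective module has the character of $T_\ell(\cM)$ for $\ell\ne p$, and $A$ is forced to have the eigenvalue $0$. The idea of adding such eigenvalues to achieve integrality comes from symbolic dynamics \cite{BH}.

Symplectic root numbers appear as obstructions in Galois module theory in the work of Fr\"ohlich and Taylor \cite{Fr}, and for Tate sequences in that of Chinburg \cite{Ch}. For function fields, the relation between Tate sequences and leading terms at $s=0$ was studied by Bae \cite{Ba} and Burns \cite{Bu}. Our $C^\bullet_{S,T}$ is an explicit $T$-modified form of the Weil-\'etale complex used in \cite{Bu}. For abelian $G$, the coinvariants of $T_p(\cM)$ were determined by Bley and Popescu \cite{BP}.

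All our results are in characteristic $p$. We prove nothing new about number fields, and in particular we do not remove the hypothesis $\mu=0$ from \cite{GP3}.
\end{remark}

The proof of Theorem \ref{main} has three steps. In Section \ref{rational} we glue the Tate modules into one torsion-free module $H$ of finite rank. The root numbers enter there. This module need not be finitely generated, because $H\otimes\Z_p$ contains a $\Q_p$-vector space which accounts for the positive slopes of Frobenius. In Section \ref{primep} we use a theorem of Witte to present this vector space by a matrix over $\Z_p[G]$. In Section \ref{gluing} we make that presentation global.

We now fix the remaining notation. Let $\F$ be an algebraic closure of $\F_p$. Let $\cX$ be the base change from $\F_p$ to $\F$ of the smooth projective curve with function field $K$. Let $\pi_0$ be its set of components and $\cK=K\otimes_{\F_p}\F$ its ring of rational functions. The automorphism $\varphi$ of $\cK$ is trivial on $K$ and is the $p$-th power map on $\F$. The sets $\cS$ and $\cT$ of points above $S$ and $T$ meet every component of $\cX$.

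We have $\cM=[\cL\xrightarrow{\delta}J]$. Here $\cL$ is the group of divisors supported on $\cS$ and of degree zero on each component, and $J$ is the generalized Jacobian with modulus $\cT$. It is a semi-abelian variety over $\F_p$, whose Frobenius endomorphism induces $\varphi$ on $J(\F)$. By definition $T_\ell(\cM)=\varprojlim\cM[\ell^\nu]$, where
\[
\cM[n]=\{(l,x)\in\cL\times J(\F):\delta l=nx\}\,/\,\{(nl,\delta l):l\in\cL\}.
\]

Fix embeddings of $\overline\Q$ into $\mathbb C$ and into each $\overline\Q_\ell$. If $V$ is a representation of $G$ in characteristic zero with an endomorphism $\varphi$, put
\[ P_\chi(V)=\det\bigl(1-t\varphi\mid(V_\chi\otimes V)_G\bigr). \]
For a matrix $A$ acting on $\Q[G]^m$ this is $\Det_\chi(1-tA)$. For $\ell\ne p$, the weight filtration of $T_\ell(\cM)$ has the quotients $(\Z_\ell[\cT]/\Z_\ell[\pi_0])(1)$, $T_\ell(\Pic^0\cX)$ and $\cL\otimes\Z_\ell$. Weil's formula for $L(t,\chi)$ therefore gives
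\begin{equation}\label{weil}
P_\chi(T_\ell(\cM)\otimes\Q)=L_{S,T}(t,\chi)\qquad(\ell\ne p);
\end{equation}
compare \cite[Ch.~V]{Ta2}.

\begin{lemma}\label{parity}
Condition {\rm (a)} of Theorem \ref{main} holds if and only if, for every irreducible symplectic character $\chi$ of $G$, all real zeros of $L_{S,T}(t,\chi)^e$ have even order.
\end{lemma}

\begin{proof}
The quotient $L_{S,T}(t,\chi)/L(t,\chi)$ is a product of factors $\det(1-\sigma t^d)$ and $\det(1-\sigma(pt)^d)$, where $\sigma$ is an automorphism of finite order of a symplectic space. The eigenvalues $\pm1$ of such a $\sigma$ have even multiplicity. So the real zeros of these factors have even order.

By Weil's theorem, $L(t,\chi)$ is a polynomial whose only possible real zeros are $\pm p^{-1/2}$. Moreover $L(-t,\chi)=L(t,\chi\varepsilon)$, where $\varepsilon$ is the faithful character of $\Gal(k\F_{p^2}/k)$. Finally, the irreducible symplectic characters of $\Gal(K\F_{p^2}/k)$ are exactly the $\chi$ and the $\chi\varepsilon$.
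\end{proof}

\section{The link with Tate's canonical class}\label{link}

If $D$ is a complex with commuting actions of $G$ and $\varphi$, write $D^{h\varphi}$ for the cone of $1-\varphi$ shifted by $-1$. For a single module this is $[D\xrightarrow{1-\varphi}D]$ in degrees $0$ and $1$. Let $\cK_T^\times\subset\cK^\times$ consist of the functions with value $1$ on $\cT$. Put
\[
E_T=[\cK_T^\times\xrightarrow{\rm div}\Div(\cX\setminus(\cS\cup\cT))],\qquad C^\bullet_{S,T}=E_T^{h\varphi},
\]
with $E_T$ in degrees $0$ and $1$. Let $E$ be the complex defined like $E_T$, but with $T$ empty.

\begin{lemma}\label{ET}
The terms of $E_T$ are cohomologically trivial over $G$. There is a chain of quasi-isomorphisms, commuting with $G$ and $\varphi$, between $E_T$ and $[\cL\to J(\F)]$.
\end{lemma}

\begin{proof}
The group $G$ acts freely on $\cX\setminus\cS$, so the divisor group is $\Z[G]$-free. The ring $\cK$ is a $G$-Galois algebra over a finite product of function fields over $\F$. Hence $\cK^\times$ is cohomologically trivial, by Hilbert 90, Tsen's theorem and Shapiro's lemma. By weak approximation, $\cK^\times/\cK_T^\times$ is a direct sum of local terms indexed by the free $G$-set $\cT$. So $\cK_T^\times$ is cohomologically trivial too.

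Since $\cT$ meets every component, $\cK_T^\times$ injects into $\Div(\cX\setminus\cT)$. Call the quotient $\Pic_\cT$. The complex
\[ [\cK_T^\times\oplus\Z[\cS]\to\Div(\cX\setminus\cT)] \]
maps onto both $E_T$ and $[\Z[\cS]\to\Pic_\cT]$, with acyclic kernels. The last complex contains $[\cL\to J(\F)]$, and the quotient is the acyclic complex $[\Z[\pi_0]\xrightarrow{\rm id}\Z[\pi_0]]$.
\end{proof}

The next statement is familiar for the Weil-\'etale complex; see \cite{Bu}. We give a direct proof.

\begin{proposition}\label{tate}
Suppose that $S$ is large. Then $C^\bullet_{S,T}$ has cohomology $U_{S,T}$ in degree $0$, $X_S$ in degree $1$, and no other cohomology. The pushout of its extension class to $U_S$ is $\tau$.
\end{proposition}

\begin{proof}
(1) For a prime $w$ of $K$, let $\cK_w$ be the product of the completions of $\cK$ at the points above $w$. The map $1-\varphi$ is surjective on the integral units of $\cK_w$, and the sum of the valuations gives an exact sequence
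\[ 0\to K_w^\times\to\cK_w^\times\xrightarrow{1-\varphi}\cK_w^\times\to\Z\to0. \]
Its class is $\eta$ times the local fundamental class, for a sign $\eta$ which depends only on conventions. This is \cite[XIII, \S5, Exercise 2]{Se}, after Shapiro's lemma has been used to replace $\varphi$ by $\varphi^{d_v}$, where $v$ is the prime below $w$.

(2) Let $\cI$ be the id\`ele group of $\cX$, with subgroup $\cI^0$ of unit id\`eles, and let $\cC=\cI/\cK^\times$. Consider the exact sequence
\[ 0\to \rH^0(\cX,\mathcal O^\times)\to\cI^0\to\cC\to\Pic\cX\to0. \]
The map $1-\varphi$ is onto on the first two terms and, by Lang's theorem, on $\Pic^0\cX$. Also $(\Pic\cX)^\varphi$ is the divisor class group of $K$. It follows that $\rH^0(\cC^{h\varphi})$ is the id\`ele class group $C_K$, and that the total degree identifies $\rH^1(\cC^{h\varphi})$ with $\Z$. Let $c_K\in\rH^2(G,C_K)$ be the resulting class. We claim that its invariant is $\eta/|G|$.

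Choose a constant field extension $K'/K$ such that $|G|$ divides the order of some decomposition group $G'_w$ in $G'=\Gal(K'/k)$. Write the invariant of $c_{K'}$ as $a/|G'|$. The sequence in (1) for $K'$ maps to the one defining $c_{K'}$, inducing the identity on $\Z$. Restriction to $G'_w$ therefore shows that $a\equiv\eta$ modulo $|G'_w|$. The map from $\cC$ to its analogue for $K'$ multiplies total degrees by $[K':K]$. So the inflation of $c_K$ is $[K':K]c_{K'}$, whose invariant is $a/|G|=\eta/|G|$ in $\Q/\Z$.

(3) Put $E'=[\cI\to\Div(\cX\setminus\cS)]$. There is an exact sequence $0\to E\to E'\to\cC\to0$. By (1), the cohomology of $E'^{h\varphi}$ is the group $I_S$ of $S$-id\`eles of $K$ in degree $0$ and $\Z[S]$ in degree $1$. The $S$-class group is trivial, so the long exact sequence breaks up into
\[ 0\to U_S\to I_S\to C_K\to0,\qquad 0\to X_S\to\Z[S]\to\Z\to0. \]
The left hand terms are the only cohomology groups of $E^{h\varphi}$.

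Regard $\mathbf U=(U_S\to I_S)$ and $\mathbf X=(X_S\to\Z[S])$ as objects of the abelian category of arrows of $G$-modules. As an arrow of abelian groups $\mathbf X$ is projective, so $\Ext^2(\mathbf X,\mathbf U)=\rH^2(G,\Hom(\mathbf X,\mathbf U))$. Tate \cite{Ta1} shows that exactly one element of this group induces the local fundamental classes in $\Ext^2(\Z[S],I_S)$ and the global one in $\Ext^2(\Z,C_K)$. By definition $\tau$ is the image of this element in $\Ext^2(X_S,U_S)$.

Now $E^{h\varphi}\to E'^{h\varphi}$ is a complex of arrows with cohomology $\mathbf U$ and $\mathbf X$. By (1) and (2), its class is $\eta$ times Tate's element. Thus $E^{h\varphi}$ has class $\eta\tau$. We absorb $\eta$ into the identification of its first cohomology with $X_S$.

(4) The cokernel of $E_T\to E$ is quasi-isomorphic to $\bigoplus_{x\in\cT}\F^\times$ in degree $0$. On this group $1-\varphi$ is onto, with kernel $\kappa(T)$. Since $U_S\to\kappa(T)$ is onto, the map $C^\bullet_{S,T}\to E^{h\varphi}$ induces the inclusion $U_{S,T}\to U_S$ in degree $0$ and isomorphisms in all other degrees.
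\end{proof}

\section{A rational structure}\label{rational}

\begin{proposition}\label{H}
Assume condition {\rm (a)} of Theorem \ref{main}. Then there is a $\Z[G][\varphi^{\pm1}]$-module $H$, torsion-free and of finite rank over $\Z$, with the following properties. Put $V=H\otimes\Q$.
\begin{enumerate}
\item[(i)] For $\ell\ne p$ we have $H\otimes\Z_\ell\cong T_\ell(\cM)^e$. For almost all $\ell$, this is the completion of one fixed lattice in $V$.
\item[(ii)] We have $H\otimes\Z_p\cong T_p(\cM)^e\oplus V^+$, where $V^+$ is the largest subspace of $V\otimes\Q_p$ on which $\varphi$ is topologically nilpotent.
\item[(iii)] We have $H^{h\varphi}\cong(C^\bullet_{S,T})^e$ in the derived category of $\Z[G]$-modules, and $H$ is cohomologically trivial.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Frobenius is semisimple on the toric and abelian parts of $J$. Its eigenvalues there have absolute values $p$ and $\sqrt p$, respectively. So there is a monic separable $f\in\Z[x]$, whose roots have these absolute values, with $f(\varphi)=0$ on $J$. The algebra $\fB=(\Q[x]/(f))[G]$ is semisimple and acts on $J$ up to isogeny.

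For $\ell\ne p$ put $D_\ell=T_\ell(J)\otimes\Q$. Let $D_p$ be the direct sum of the cocharacter group of the toric part, tensored with $\Q_p$, and the rational covariant Dieudonn\'e module of the abelian part. The base field is $\F_p$, so the latter has $\Q_p$ as its field of coefficients. The trace of an element of $\fB$ on $D_\ell$ is rational and is the same for all $\ell$, including $p$ \cite[Ch.~V]{Dem}.

We claim that there is a $\fB$-module $V_0$ with $V_0\otimes\Q_\ell\cong D_\ell^e$ for all $\ell$. The absolutely irreducible representations of $\fB$ are the pairs $(\chi,\alpha)$, with $\chi$ irreducible and $f(\alpha)=0$. The multiplicity $\mu(\chi,\alpha)$ of such a pair in $D_\ell^e$ is independent of $\ell$ and constant on Galois orbits. We must show that it is divisible by the Schur index of the corresponding simple factor of $\fB$. By the Albert--Brauer--Hasse--Noether theorem, this index is the least common multiple of the local indices.

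The index at a place above $\ell$ divides $\mu(\chi,\alpha)$, because $D_\ell^e$ is defined over $\Q_\ell$. The index at an infinite place is $1$, except that it is $2$ when $\chi$ is symplectic and the conjugate of $\alpha$ at that place is real. We may then assume that $\alpha$ itself is real. As $|\alpha|\ne1$, the lattice $\cL$ does not contribute this eigenvalue. By \eqref{weil}, $\mu(\chi,\alpha)$ is the order of $L_{S,T}(t,\chi)^e$ at $1/\alpha$. This is even by Lemma \ref{parity}, which proves the claim.

(2) Fix a lattice in $V_0$ stable under $G$ and $\varphi$. For $\ell\ne p$, choose an isomorphism $D_\ell^e\cong V_0\otimes\Q_\ell$ and let $H_{0,\ell}$ be the image of $T_\ell(J)^e$. For almost all $\ell$ the order $(\Z_\ell[x]/(f))[G]$ is maximal, so its lattices are determined up to isomorphism by their rational spans. For these $\ell$ we choose the isomorphism so that $H_{0,\ell}$ is the completion of the fixed lattice.

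At $p$, decompose $V_0\otimes\Q_p=V^u\oplus V^+$, where the eigenvalues of $\varphi$ are units on $V^u$ and nonunits on $V^+$. The unit root part of $D_p$ belongs to the \'etale quotient of the $p$-divisible group. It therefore has the same traces as $T_p(J)\otimes\Q$, and $V^u\cong T_p(J)^e\otimes\Q$. Put $H_{0,p}=T_p(J)^e\oplus V^+$.

Let $H_0$ consist of the elements of $V_0$ which lie in every $H_{0,\ell}$. Then $H_0\otimes\Z_\ell=H_{0,\ell}$ for all $\ell$, and $\varphi$ is bijective on $H_0$. Since $J(\F)$ is a divisible torsion group, we have equivariant isomorphisms
\[ V_0/H_0\cong\bigoplus_\ell T_\ell(J)^e\otimes\Q_\ell/\Z_\ell\cong J(\F)^e. \]

(3) Define
\[ H=\{(l,v)\in\cL^e\oplus V_0:\ \delta l=v\bmod H_0\}. \]
This is an extension of $\cL^e$ by $H_0$. The maps $(l,v)\mapsto(l,v/n\bmod H_0)$ give compatible isomorphisms $H/nH\cong\cM[n]^e$. Hence the $\ell$-adic completion of $H$ is $T_\ell(\cM)^e$ for every $\ell$.

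For $\ell\ne p$ the module $H\otimes\Z_\ell$ is finitely generated, and (i) follows. For $\ell=p$, it contains $V^+$ with finitely generated quotient. The eigenvalues of $\varphi$ on $\cL$ are roots of unity, so $V^+$ is the whole topologically nilpotent part of $V\otimes\Q_p$. It is therefore an equivariant direct summand, and (ii) follows.

The complex $[H\to V_0]$ maps onto $[\cL\to J(\F)]^e$ with acyclic kernel $[H_0\xrightarrow{\rm id}H_0]$. The module $V_0$ is cohomologically trivial, and $1-\varphi$ is invertible on it. So (iii) follows from Lemma \ref{ET}.
\end{proof}

Taking $e=2$, we see that each $T_\ell(\cM)$ is cohomologically trivial and $\Z_\ell$-free. This recovers its projectivity over $\Z_\ell[G]$.

\begin{proof}[Proof of Theorem \ref{atp}]
The group $\cL$ is torsion-free and $J(\F)$ is divisible. So the cone of multiplication by $n$ on $[\cL\to J(\F)]$ has cohomology $\cM[n]$, in degree $0$ only. By Lemma \ref{ET}, the derived $\ell$-adic completion of $C^\bullet_{S,T}$ is then $T_\ell(\cM)^{h\varphi}$. Since $C^\bullet_{S,T}$ has finitely generated cohomology, this completion is also $C^\bullet_{S,T}\otimes\Z_\ell$. Now apply Proposition \ref{tate}.
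\end{proof}

\section{The prime $p$}\label{primep}

For a module $F$ with an endomorphism $A$, put
\[ F[A^{-1}]=F[t]/(1-tA)=\varinjlim(F\xrightarrow{A}F\xrightarrow{A}\cdots). \]
On this module $A$ acts as $t^{-1}$. In this section we prove the following.

\begin{proposition}\label{slope}
In the situation of Proposition \ref{H}, there is a matrix $A_p\in M_r(\Z_p[G])$, for some $r$, such that $\Z_p[G]^r[A_p^{-1}]\cong V^+$ as $\Z_p[G]$-modules, with $A_p$ corresponding to $\varphi$.
\end{proposition}

Over a maximal order this is easy. We descend to the group ring by means of two lemmas, which we state in the generality needed for Section \ref{higher}.

Let $\cA$ be the localization of $\Z[t]$ at the multiplicative set $1+t\Z[t]$. Let $\ell$ be a prime, and let $\fM\supset\Z_\ell[G]$ be a maximal order with radical $\mathfrak r$. Realize the irreducible representations of $G$ on $\fM$-stable lattices over the ring of integers $O$ of a finite extension of $\Q_\ell$. For $R=\Z[t]$ or $R=\cA$ we obtain maps
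\[ \Det_\chi:K_1(\fM/\ell^N\otimes R)\to(O/\ell^N\otimes R)^\times\subset(O/\ell^N)[[t]]^\times. \]

\begin{lemma}\label{K1}
Let $x\in K_1(\fM/\ell^N\otimes R)$, where $N\ge1$. If $x$ has trivial image in $K_1(\fM/\mathfrak r\otimes R)$ and $\Det_\chi x=1$ for all $\chi$, then $x=1$.
\end{lemma}

\begin{proof}
By Morita equivalence we may replace $\fM$ by the maximal order of a local division algebra of index $d$, and the maps $\Det_\chi$ by the reduced norm. This order is $\bigoplus_{i<d}O'\pi^i$. Here $O'$ is the ring of integers of an unramified extension of degree $d$ of the centre, conjugation by $\pi$ induces a generator $\sigma$ of its Galois group, and $\varpi=\pi^d$ is a uniformizer of the centre \cite[\S14]{Re}.

The ideal $(\pi)$ is nilpotent modulo $\ell^N$. So the first hypothesis implies that $x$ is the class of a unit congruent to $1$ modulo $\pi$. Suppose that $x$ is the class of a unit
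\[ u\equiv1+f\pi^i\pmod{\pi^{i+1}},\qquad f\in O'\otimes R, \]
where $i\ge1$ and $\pi^{i+1}$ divides $\ell^N$. It suffices to make $f$ vanish without changing the class.

Suppose first that $d\nmid i$. Choose $\zeta\in O'^\times$ with $\sigma^i(\zeta)\not\equiv\zeta$ modulo $\varpi$. The commutator of $\zeta$ and $1+g\pi^i$ is congruent to $1+(\zeta\sigma^i(\zeta)^{-1}-1)g\pi^i$ modulo $\pi^{i+1}$. A suitable choice of $g$ removes $f$.

Suppose now that $i=dj$. The reduced norm of $u$ is congruent to $1+\Tr(f)\varpi^j$ modulo $\varpi^{j+1}$. Hence $\Tr(f)\equiv0$ modulo $\varpi$. By the normal basis theorem for the residue fields, $f\equiv\sigma(g)-g$ for some $g\in O'\otimes R$. Units $1+ab$ and $1+ba$ always have the same class in $K_1$. For $a=\pi$ and $b=g\pi^{i-1}$, their quotient is congruent to $1+(\sigma(g)-g)\pi^i$. Dividing $u$ by it removes $f$.
\end{proof}

The second lemma collects what we need from \'etale cohomology. Its essential ingredient is the following theorem of Witte \cite{Wi}, which extends a result of Emerton and Kisin \cite{EK} to noncommutative coefficients. \emph{Let $Y$ be separated and of finite type over $\F_p$, let $\Lambda$ be a $\Z_p$-algebra with finitely many elements, and let $\mathcal F$ be a perfect complex of \'etale $\Lambda$-sheaves on $Y$. Then the quotient of the $L$-function of $\mathcal F$ by the $L$-function of $R\Gamma_c(Y_\F,\mathcal F)$ lies in the image of $K_1(\Lambda[t])\to K_1(\Lambda[[t]])$.}

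\begin{lemma}\label{input}
Let $Y'\to Y$ be as in Theorem \ref{varieties}, and let $N\ge1$.
\begin{enumerate}
\item[(i)] For every prime $\ell$ there is an invertible matrix $B$ over $(\Z/\ell^N)[G]\otimes\cA$ with $B(0)=1$ and $\Det_\chi B\equiv L_Y(t,\chi)$ modulo $\ell^N$ for all $\chi$.
\item[(ii)] Let $L_Y^+(t,\chi)$ be the factor of $L_Y(t,\chi)$, with constant term $1$, which collects the zeros and poles with $|t|_p>1$. There is an invertible matrix $B$ over $(\Z/p^N)[G][t]$ with $B(0)=1$ and $\Det_\chi B\equiv L_Y^+(t,\chi)$ modulo $p^N$ for all $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $\ell$, the complex $R\Gamma_c(Y'_\F,\Z_\ell)$ is perfect over $\Z_\ell[G]$, and its formation commutes with reduction modulo $\ell^N$ \cite{SGA}. Represent it by a bounded complex of finitely generated projective modules, on which Frobenius acts by a chain map $\Phi$. Let $Z_{\ell}(t,\chi)$ be the alternating product of the determinants of $1-t\Phi$ on the $\chi$-parts, with the odd degrees in the numerator. Modulo $\ell^N$, these functions are the determinants of one invertible matrix over $(\Z/\ell^N)[G]\otimes\cA$. It does not matter here whether conventions interchange $\chi$ and $\bar\chi$, since one may transpose a matrix and invert the group elements in it.

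If $\ell\ne p$, then $Z_\ell=L_Y$ by Grothendieck's trace formula. If $\ell=p$, apply Witte's theorem to $\Lambda=(\Z/p^N)[G]$ and the sheaf of rank one defined by $Y'$. It gives an invertible matrix over $\Lambda[t]$ whose determinants are the $L_Y/Z_p$ modulo $p^N$. This proves (i), since we may always divide a matrix by its value at $t=0$.

As $N$ is arbitrary, $L_Y/Z_p$ is a unit in the $p$-adic completion of $O[t]$. So this rational function has no zeros or poles with $|t|_p\le1$. The zeros and poles of $Z_p$ are $p$-adic units, because Frobenius is an automorphism of the integral cohomology. Hence $L_Y/Z_p=L_Y^+$, which proves (ii).
\end{proof}

We shall also use Higman's linearization trick. If $B$ is a square polynomial matrix over any ring and $B(0)=1$, then $B\oplus1$ can be transformed by elementary operations into $1-tA$, where $A$ is the block companion matrix of $B$. In particular $B$ and $1-tA$ have the same cokernel and the same determinants.

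\begin{proof}[Proof of Proposition \ref{slope}]
Take $\ell=p$, and choose $N$ with $p^N\fM\subset p\Z_p[G]$. Choose a $\varphi$-stable $\fM$-lattice in $V^+$. It is projective over $\fM$. Add a complement to make it free, and extend $\varphi$ by zero. We obtain a topologically nilpotent matrix $A_1$ over $\fM$. The matrix $B_1=1-tA_1$ over $\fM[t]$ has cokernel $V^+$ and is invertible modulo $p^N$.

Let $Y$ be the spectrum of the ring of $S$-integers of $k$. By \eqref{weil} and Proposition \ref{H}(i), we have $P_\chi(V)=L_{S,T}(t,\chi)^e$. Collecting the zeros with $|t|_p>1$ gives
\[
\Det_\chi B_1=P_\chi(V^+)=L_Y^+(t,\chi)^e\prod_{v\in T}\Det_\chi\bigl(1-\sigma_v^{-1}(pt)^{d_v}\bigr)^e.
\]
Each $1-\sigma_v^{-1}(pt)^{d_v}$ is a unit in $(\Z/p^N)[G][t]$. So Lemma \ref{input}(ii) gives an invertible matrix $B_2$ over this ring, with $B_2(0)=1$ and with the same determinants as $B_1$ modulo $p^N$.

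We have $K_1((\fM/\mathfrak r)[t])=K_1(\fM/\mathfrak r)$, so $B_1$ and $B_2$ both have trivial class in this group. By Lemma \ref{K1} they have the same class in $K_1((\fM/p^N)[t])$. After adding identity blocks, they therefore differ by a product of elementary matrices. Elementary matrices lift. So there is a product $\Xi$ of elementary matrices over $\fM[t]$ such that
\[ B:=\Xi B_1\equiv B_2\pmod{p^N\fM[t]}. \]
By the choice of $N$, the entries of $B$ lie in $\Z_p[G][t]$, and $B$ is invertible over $\F_p[G][t]$.

Consider the cokernel of $B$ over $\Z_p[G][t]$. The map $B$ is injective, and it is bijective modulo $p$. By the snake lemma, $p$ acts bijectively on the cokernel. The cokernel is thus unchanged when $p$ is inverted, and it then agrees with the cokernel $V^+$ of $B_1$. Finally, $B(0)$ is invertible over $\Z_p[G]$. Linearizing $B(0)^{-1}B$ gives $A_p$.
\end{proof}

\section{Proof of the main theorem}\label{gluing}

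Clearly (c) implies (b). Assume (b), and let $\chi$ be irreducible and symplectic. It is afforded by matrices over Hamilton's quaternions, and the complex determinant of such a matrix is real and nonnegative. So $\Det_\chi(1-tA)\ge0$ for all real $t$. Its real zeros therefore have even order, and (a) follows from Lemma \ref{parity}.

Now assume (a), and let $H$ and $V$ be as in Proposition \ref{H}. We shall find a $\Q[G]$-module $N$ with a nilpotent endomorphism $\nu$, and a projective $\Z[G]$-lattice $F\subset V\oplus N$ stable under $A=\varphi\oplus\nu$, such that $F[A^{-1}]=H$.

(1) We begin with a remark on nilpotent endomorphisms. A finite-dimensional $\Q_\ell[G]$-module with a nilpotent endomorphism $\nu$ has a Jordan decomposition
\[ \textstyle\bigoplus_{j\ge1}N_j\otimes\Q_\ell[x]/(x^j), \]
where the $N_j$ are $\Q_\ell[G]$-modules and $\nu$ acts as $x$. In particular, $\nu$ is conjugate to $\ell^c\nu$ by a $G$-automorphism, for every $c$. Consequently \emph{every $\Z_\ell[G]$-lattice in this module is isomorphic to a $\nu$-stable one.}

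(2) Put $F_p=T_p(\cM)^e\oplus\Z_p[G]^r$, with the endomorphism $A=\varphi\oplus A_p$ given by Proposition \ref{slope}. This module is projective, and $F_p[A^{-1}]\cong H\otimes\Z_p$. Fitting's lemma gives
\[ F_p\otimes\Q\cong(V\otimes\Q_p)\oplus N^{(p)}, \]
with $A$ nilpotent on $N^{(p)}$. Adding to $F_p$ a projective module with a nilpotent endomorphism does not change $F_p[A^{-1}]$. We use this freedom twice.

Let $N_j$ be the Jordan components of $N^{(p)}$. For $j\ge2$, choose $N_j'$ so that $N_j\oplus N_j'$ is $\Q_p[G]$-free, with $N'_j=0$ whenever $N_j=0$. Choose $N_1'$ so that $\bigoplus_{j\ge1}N_j'\otimes\Q_p[x]/(x^j)$ is $\Q_p[G]$-free. By (1), this module has a stable free lattice, which we add to $F_p$. Now all the components $N_j$ with $j\ge2$ are free.

Next we add a projective module with the zero endomorphism, so that $F_p$ becomes free of some rank $m$. We take $m$ so large that $T_\ell(\cM)^e$ is a direct summand of $\Z_\ell[G]^m$ for each prime $\ell$ dividing $|G|$.

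At this point $(V\otimes\Q_p)\oplus N_1$ is $\Q_p[G]$-free. Comparing multiplicities shows that $V$ embeds in the free $\Q[G]$-module of the same rank, and a complement is a form of $N_1$ over $\Q$. The other $N_j$ are free. Hence $N^{(p)}$, with its endomorphism, is obtained from a $\Q[G]$-module $N$ with a nilpotent endomorphism $\nu$. We have $V\oplus N\cong\Q[G]^m$, and we regard $F_p$ as a lattice in $(V\oplus N)\otimes\Q_p$.

(3) For $\ell\ne p$ put $F_\ell=(H\otimes\Z_\ell)\oplus F'_\ell$, where $F'_\ell$ is a $\nu$-stable projective lattice in $N\otimes\Q_\ell$, chosen as follows. If $\ell$ does not divide $|G|$, take the completion of one fixed lattice in $N$ stable under $G$ and $\nu$. If $\ell$ divides $|G|$, a complement of $T_\ell(\cM)^e$ in $\Z_\ell[G]^m$ is projective and spans a module isomorphic to $N\otimes\Q_\ell$. By (1) it can be embedded as a $\nu$-stable lattice.

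Almost all the $F_\ell$ are completions of one lattice. So there is a lattice $F\subset V\oplus N$ with $F\otimes\Z_\ell=F_\ell$ for all $\ell$. It is stable under $G$ and $A$. It is projective, because all its completions are. The subgroups $F[A^{-1}]$ and $H$ of $V$ agree after tensoring with each $\Z_\ell$, so they are equal. Finally, we make $F$ free by adding a projective complement on which $A$ is zero.

(4) Nilpotent summands do not contribute to determinants, so
\[ \Det_\chi(1-tA)=P_\chi(V)=L_{S,T}(t,\chi)^e. \]
Property (1) of the theorem holds by construction: each $F\otimes\Z_\ell$ is the direct sum of $T_\ell(\cM)^e$ and a module on which $A$ is topologically nilpotent.

Every element of the kernel or cokernel of $F\to F[A^{-1}]=H$ is killed by a power of $A$. So $1-A$ is bijective on both. It follows that $[F\xrightarrow{1-A}F]\to H^{h\varphi}$ is a quasi-isomorphism, and property (2) follows from Proposition \ref{H}(iii). The last assertion of Theorem \ref{main} now follows from Proposition \ref{tate}. \qed

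\section{Varieties of any dimension}\label{higher}

We prove Theorem \ref{varieties}. Symplectic characters have even degree, so (b) implies (a) by the positivity argument of Section \ref{gluing}. Assume (a).

(1) The power series $L_Y(t,\chi)^{\pm1}$ have algebraic integer coefficients. By Fatou's lemma, the reciprocal zeros and poles $\alpha$ of $L_Y(t,\chi)$ are algebraic integers. The order $\mu(\chi,\alpha)$ of $L_Y(t,\chi)$ at $1/\alpha$ is constant on Galois orbits of pairs $(\chi,\alpha)$.

For each $\ell$, the function $\mu$ is the multiplicity function of a virtual $\Q_\ell[G][\varphi]$-module. For $\ell\ne p$, this follows from the trace formula for $\rH^*_c(Y'_\F,\Q_\ell)$. For $\ell=p$, it follows from the trace formula \cite{ELS} for the rigid cohomology $\rH^*_{{\rm rig},c}(Y'/\Q_p)$, which is finite-dimensional \cite{Ke}. Thus $\mu(\chi,\alpha)$ is divisible by the local Schur indices at all finite places. By (a), it is divisible by those at the infinite places too.

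As in the proof of Proposition \ref{H}, we get $\Q[G]$-modules $V_1$ and $V_2$, each with an automorphism whose eigenvalues are algebraic integers, such that $L_Y(t,\chi)=P_\chi(V_1)/P_\chi(V_2)$ for all $\chi$. Now let $\fM\supset\Z[G]$ be a maximal order in $\Q[G]$. Choose stable $\fM$-lattices in $V_1$ and $V_2$, and complete them to free modules. This gives an invertible matrix $B_1$ over $\fM\otimes\cA$ with
\[ B_1(0)=1,\qquad\Det_\chi B_1=L_Y(t,\chi)\ \text{ for all }\chi. \]

(2) Put $n=|G|$, so that $n\fM\subset\Z[G]$. By Lemma \ref{input}(i) there is an invertible matrix $B_2$ over $(\Z/n)[G]\otimes\cA$, with $B_2(0)=1$ and with the same determinants as $B_1$ modulo $n$. Let
\[ x=[B_1][B_2]^{-1}\in K_1(\fM/n\otimes\cA). \]
We shall modify $B_1$ so that $x$ satisfies the first hypothesis of Lemma \ref{K1}.

Let $\fP$ be a maximal two-sided ideal of $\fM$ containing $n$. Then $\fM/\fP$ is a matrix algebra over a finite field $\kappa$, and $x$ has an image $x_\fP\in\kappa[t]_{(t)}^\times$ with $x_\fP(0)=1$. Let $\pi$ and $\sigma$ be as in the proof of Lemma \ref{K1}, for the completion at $\fP$. The determinants of $x$ are trivial, so the norm of $x_\fP$ under $\langle\sigma\rangle$ is $1$. By Hilbert 90, $x_\fP=\sigma(h)/h$ for some $h\in1+t\kappa[t]$.

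Choose $A'\in M_r(\fM)$ such that $1-tA'$ has class $h$ modulo $\fP$. The matrix $A'$ also acts on the projective submodule $\fP^{\oplus r}$ of $\fM^r$. Extend this endomorphism by zero to a free module, and let $A''$ be its matrix. Then $1-tA'$ and $1-tA''$ have the same determinants, and the same classes modulo all maximal ideals other than $\fP$. Modulo $\fP$ the class of $1-tA''$ is $\sigma(h)$, since $\fP$ is locally generated by $\pi$. Replace $B_1$ by
\[ B_1\oplus(1-tA')\oplus(1-tA'')^{-1}. \]
This makes $x_\fP$ trivial. We do the same for each $\fP$.

(3) By Lemma \ref{K1}, applied at each prime dividing $n$, we now have $x=1$. After adding identity blocks, there is a product $\Xi$ of elementary matrices over $\fM\otimes\cA$ with $\Xi B_1\equiv B_2$ modulo $n$. Note that $\Xi(0)\equiv1$ modulo $n$. So $B=\Xi(0)^{-1}\Xi B_1$ is also congruent to $B_2$, and its entries lie in $\Z[G]\otimes\cA$. Moreover $B(0)=1$ and $\Det_\chi B=L_Y(t,\chi)$.

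Choose $f_0\in1+t\Z[t]$ such that $f_0B$ is a polynomial matrix, and linearize $f_0B$ to $1-tA$. Then (b) holds with $f=f_0^m$, where $m$ is the size of $B$. \qed

\section{Examples}\label{examples}

We first explain why the nilpotent summand in Section \ref{gluing} is needed. Let $g\in G$ be different from $1$, and let $i_x(g)$ be the multiplicity of a fixed point $x$ of $g$ on $\cX$. All fixed points lie in $\cS$. The weight filtration and the Lefschetz formula give
\[ \Tr(g\mid T_\ell(\cM))=\sum_{gx=x}\bigl(1-i_x(g)\bigr)\qquad(\ell\ne p). \]
This is negative if $g$ has order $p$ and lies in an inertia group. The character of a projective $\Z_p[G]$-module vanishes at such an element. So, under wild ramification, the crystalline realization of $\cM$ spans a representation with no projective lattice, and every matrix $A$ as in Theorem \ref{main} has the eigenvalue $0$.

For instance, let $k=\F_2(x)$ and $K=k(y)$ with $y^2+y=x^3$, so that $G=\{1,g\}$. Let $S$ and $T$ consist of the primes above $x=\infty$ and $x=0$, respectively. The trivial character has $L_{S,T}=1$, and the other character has $L_{S,T}=(1+2t^2)(1-2t)$. The $3\times3$ companion matrix of
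\[ 1-(1-g)(t-t^2+2t^3) \]
satisfies (b) with $e=1$. Here $g$ acts as $-1$ on the module $T_\ell(\cM)$ of rank $3$, for $\ell$ odd. The invariant half of $\Q[G]^3$ is a single nilpotent Jordan block.

Both outcomes of the root number criterion occur. Let $K$ be the function field of the curve
\[ y^2+y=x^3+c \]
over $\F_4$, where $c$ is either $0$ or a primitive cube root of unity $\omega$. The maps
\[ (x,y)\mapsto(x+a,\ y+a^2x+b),\qquad a,b\in\F_4,\quad b^2+b=a^3, \]
form a quaternion group $G$ of order $8$, with fixed field $k=\F_4(x^4+x)$. Let $\chi$ be its irreducible character of degree $2$. The curve has $9$ rational points if $c=0$, and one if $c=\omega$. Therefore
\[ L(t,\chi)=1+2t^2\quad(c=0),\qquad L(t,\chi)=1-2t^2\quad(c=\omega). \]
In the first case $W(\chi)=1$, and Theorem \ref{main} applies with $e=1$. In the second case $W(\chi)=-1$, and a matrix exists exactly for even $e$. The first case also shows why we use the $p$-power Frobenius. In the variable $u=t^2=4^{-s}$, the function $1+2u$ changes sign on the real line. So no matrix over $\Z[G]$ can realize the Frobenius of $\F_4$ in the same way.

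\begin{thebibliography}{GPff}

\bibitem[Ba]{Ba} S. Bae, \emph{On the conjectures of Lichtenbaum and of Chinburg over function fields}, Math. Ann. 285 (1989).

\bibitem[BP]{BP} W. Bley and C. D. Popescu, \emph{Geometric main conjectures in function fields}, arXiv preprint (2022).

\bibitem[BH]{BH} M. Boyle and D. Handelman, \emph{The spectra of nonnegative matrices via symbolic dynamics}, Ann. of Math. 133 (1991).

\bibitem[Bu]{Bu} D. Burns, \emph{On the values of equivariant zeta functions of curves over finite fields}, Doc. Math. 9 (2004).

\bibitem[CS]{CS} T. Centeleghe and J. Stix, \emph{Categories of abelian varieties over finite fields, I: Abelian varieties over $\F_p$}, Algebra Number Theory 9 (2015).

\bibitem[Ch]{Ch} T. Chinburg, \emph{Exact sequences and Galois module structure}, Ann. of Math. 121 (1985).

\bibitem[De]{De} P. Deligne, \emph{Vari\'et\'es ab\'eliennes ordinaires sur un corps fini}, Invent. Math. 8 (1969).

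\bibitem[SGA]{SGA} P. Deligne, \emph{Cohomologie \'etale} (SGA $4\frac12$), Lecture Notes in Math. 569, Springer, 1977.

\bibitem[Dem]{Dem} M. Demazure, \emph{Lectures on $p$-divisible groups}, Lecture Notes in Math. 302, Springer, 1972.

\bibitem[EK]{EK} M. Emerton and M. Kisin, \emph{Unit $L$-functions and a conjecture of Katz}, Ann. of Math. 153 (2001).

\bibitem[ELS]{ELS} J.-Y. \'Etesse and B. Le Stum, \emph{Fonctions $L$ associ\'ees aux $F$-isocristaux surconvergents I}, Math. Ann. 296 (1993).

\bibitem[Fr]{Fr} A. Fr\"ohlich, \emph{Galois module structure of algebraic integers}, Springer, 1983.

\bibitem[GP1]{GP1} C. Greither and C. D. Popescu, \emph{The Galois module structure of $\ell$-adic realizations of Picard $1$-motives and applications}, Int. Math. Res. Not. (2012); arXiv:1005.0661.

\bibitem[GPff]{GPff} C. Greither and C. D. Popescu, \emph{Picard $1$-motives and Tate sequences for function fields}, in: Regulators, Contemp. Math. 571 (2012).

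\bibitem[GP3]{GP3} C. Greither and C. D. Popescu, \emph{Abstract $\ell$-adic $1$-motives and Tate's canonical class for number fields}, Doc. Math. 23 (2018).

\bibitem[Ke]{Ke} K. Kedlaya, \emph{Finiteness of rigid cohomology with coefficients}, Duke Math. J. 134 (2006).

\bibitem[Re]{Re} I. Reiner, \emph{Maximal orders}, Academic Press, 1975.

\bibitem[Se]{Se} J.-P. Serre, \emph{Local fields}, Graduate Texts in Math. 67, Springer, 1979.

\bibitem[Ta1]{Ta1} J. Tate, \emph{The cohomology groups of tori in finite Galois extensions of number fields}, Nagoya Math. J. 27 (1966).

\bibitem[Ta2]{Ta2} J. Tate, \emph{Les conjectures de Stark sur les fonctions $L$ d'Artin en $s=0$}, Progress in Math. 47, Birkh\"auser, 1984.

\bibitem[Wi]{Wi} M. Witte, \emph{Unit $L$-functions for \'etale sheaves of modules over noncommutative rings}, J. Th\'eor. Nombres Bordeaux 28 (2016).

\end{thebibliography}

\end{document}
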